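\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Sharp decay for the 2D Euler--Maxwell system]{Sharp decay and asymptotics for the two-dimensional Euler--Maxwell system for electrons}
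\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ionescu and Pausader proved that small localized irrotational solutions of the two-dimensional Euler--Maxwell system for electrons are global and decay at least like $t^{-0.999}$. We show that the sharp rate is $t^{-1}\log t$. Up to an error $O(t^{-1})$, uniform in space, every such solution with sufficiently localized data equals an explicit transverse wave that peaks on one cone. Its amplitude is the product of the electromagnetic and the plasma scattering data on two circles. The solution decays at the linear rate $t^{-1}$ if and only if this product vanishes identically, and this fails for all small multiples of a generic datum. The density always decays at the linear rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Euler--Maxwell system for electrons in the plane,
\begin{equation}\label{eq:EM}
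\left\{\begin{aligned}
&\partial_t\rho+\dv((1+\rho)u)=0, &&\partial_tu+u\cdot\nabla u+\nabla h(\rho)=-E+Bu^\perp,\\
&\partial_tB+\curl E=0, &&\partial_tE+\nabla^\perp B=(1+\rho)u,
\end{aligned}\right.
\end{equation}
with the constraints $\rho=-\dv E$ and $B=\curl u$, which the flow preserves. Here $1+\rho$ is the electron density, $u$ is the velocity, $(E,B)$ is the electromagnetic field, and $X^\perp=(-X_2,X_1)$. The enthalpy $h$ is analytic near $0$, with $h(0)=0$ and $d:=h'(0)\in(0,1)$. Our aim is to find the exact rate at which small localized solutions return to equilibrium.

\subsection{Motivation}

The linearization of \eqref{eq:EM} consists of two Klein--Gordon equations, one for plasma waves with speed $\sqrt d$ and one for electromagnetic waves with speed $1$. Its solutions decay like $t^{-1}$. For a single quadratic Klein--Gordon equation in the plane this rate persists \cite{OTT}. With two speeds there are space-time resonances, that is, pairs of waves which travel together and force a third wave at its own frequency.

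Deng--Ionescu--Pausader \cite{DIP} proved global regularity for small solutions of \eqref{eq:EM}, with the decay rate $t^{-0.999}$. They single out decay slower than $t^{-1}$ as a central difficulty of the problem. The evidence for it is a logarithmic loss found by Bernicot--Germain \cite{BG2} for the quadratic interaction of two free waves. The theorem in \cite{DIP} is an upper bound, so it leaves two questions open. Do actual solutions of \eqref{eq:EM} fail to decay at the linear rate? If so, what is their rate? We answer both.

\subsection{Main results}

Let $\PP_e$ and $\PP_b$ be the projections onto gradients and onto divergence-free fields. Put $\lambda_e(k)=\sqrt{1+dk^2}$, $\lambda_b(k)=\sqrt{1+k^2}$ and $\Lambda_\sigma=\lambda_\sigma(|\nabla|)$. We use the unknowns
\[
U_e=\PP_e(u-i\Lambda_eE),\qquad U_b=\PP_b(\Lambda_bu-iE),\qquad V_\sigma=e^{it\Lambda_\sigma}U_\sigma .
\]
Then
\begin{equation}\label{eq:recover}
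u=\Re(U_e+\Lambda_b^{-1}U_b),\qquad E=-\Im(\Lambda_e^{-1}U_e+U_b),
\end{equation}
and \eqref{eq:EM} becomes
\begin{equation}\label{eq:U}
\begin{aligned}
(\partial_t+i\Lambda_e)U_e&=-\PP_e\bigl(i\Lambda_e(\rho u)+\nabla(\tfrac12|u|^2+h(\rho)-d\rho)\bigr),\\
(\partial_t+i\Lambda_b)U_b&=-i\PP_b(\rho u).
\end{aligned}
\end{equation}

Let $v_0\in(d,\sqrt d)$ be the unique solution of
\begin{equation}\label{eq:v0}
2(1-v^2/d)^{3/2}(1-v^2)^{-1/2}=v^2/d^2-1 .
\end{equation}
Define $k_b,k_e,k_*$ and $v_*\in(v_0,1)$ by
\[
\lambda_b'(k_b)=\lambda_e'(k_e)=v_0,\qquad k_*=k_b+k_e,\qquad v_*=\lambda_b'(k_*).
\]
Equation \eqref{eq:v0} expresses the resonance $\lambda_b(k_*)=\lambda_b(k_b)+\lambda_e(k_e)$. Set
\[
H_d=\bigl(\lambda_b''(k_b)+\lambda_e''(k_e)\bigr)\Bigl(\frac{v_0}{k_b}+\frac{v_0}{k_e}\Bigr),\qquad
C_d=\frac{k_e\,\lambda_b(k_*)^2}{4\lambda_b(k_b)\lambda_e(k_e)\sqrt{H_d}}>0 .
\]
Finally, with $c_*=\frac12\min(v_*,1-v_*)$, let
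\begin{equation}\label{eq:W}
\cW(t,x)=\frac{e^{-i\sqrt{t^2-|x|^2}}}{t}\,\log_+\frac{c_*}{t^{-1/2}+\bigl||x|/t-v_*\bigr|}.
\end{equation}
This function vanishes unless $\frac12v_*t<|x|<t$. As in \cite{DIP}, we take $\delta_0=4\cdot10^{-7}$, $N_0=20/\delta_0^2$ and $N_1=8/\delta_0^2$.

\begin{theorem}\label{thm:main}
There is $\eps_0=\eps_0(h)>0$ such that, whenever
\[
\eps:=\|\jap x^{N_0}(u,E)(0)\|_{H^{N_0+1}}\le\eps_0,
\]
the global solution of \eqref{eq:EM} has the following properties.
\begin{itemize}
\item The limits
\[
F_e(\theta)=\lim_{t\to\infty}\theta\cdot\widehat V_e(t,k_e\theta),\qquad
F_b(\theta)=\lim_{t\to\infty}\theta^\perp\cdot\widehat V_b(t,k_b\theta)
\]
exist uniformly in $\theta\in\mathbb S^1$. They differ from the values at $t=0$ by $O(\eps^{9/8})$.
\item Let $A=-C_dF_eF_b$ and $\theta=x/|x|$. Uniformly in $t\ge2$ and $x\in\R^2$,
\begin{equation}\label{eq:asymp}
\begin{aligned}
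\rho&=O(\eps/t), & u&=\lambda_b(k_*)^{-1}\Im\bigl(A(\theta)\cW\bigr)\theta^\perp+O(\eps/t),\\
B&=v_*\Re\bigl(A(\theta)\cW\bigr)+O(\eps/t),\qquad & E&=\Re\bigl(A(\theta)\cW\bigr)\theta^\perp+O(\eps/t).
\end{aligned}
\end{equation}
\end{itemize}
Consequently
\begin{equation}\label{eq:sharp}
\|(\rho,u,E,B)(t)\|_{L^\infty}\lesssim\frac{\eps+\eps^2\log t}{t},\qquad
\lim_{t\to\infty}\frac{t}{\log t}\|E(t)\|_{L^\infty}=\frac12\max_{\mathbb S^1}|A|,
\end{equation}
and the solution is $O(t^{-1})$ in $L^\infty$ if and only if $A\equiv0$.
\end{theorem}

\begin{remark}
The logarithm is present generically. Suppose that $\widehat U_e(0,k_e\theta)\ne0$ and $\widehat U_b(0,k_b\theta)\neq0$ for one $\theta$. This is an open and dense condition on the datum. By the first part of the theorem, $A\not\equiv0$ for every sufficiently small nonzero multiple of this datum. In particular, the rate $t^{-1}\log t$ is attained by arbitrarily small data in $C_c^\infty$, for every admissible $h$.
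\end{remark}

\begin{remark}
The wave $A\cW$ comes from the merging of an electromagnetic wave and a plasma wave, a form of Raman scattering. The system has one other space-time resonance, in which two plasma waves generate an electromagnetic second harmonic. Its coupling coefficient vanishes on the resonant set, and it produces no logarithm.
\end{remark}

\subsection{Related works}

The normal form method is due to Shatah \cite{Sh}, and the method of space-time resonances to Germain--Masmoudi--Shatah \cite{GMS}. Klein--Gordon systems with several speeds in three dimensions were treated by Germain \cite{G}, Ionescu--Pausader \cite{IP2} and Deng \cite{D}. For the three-dimensional Euler--Maxwell system see \cite{GM,IP2,GIP}. In two dimensions, global solutions were constructed for the Euler--Poisson system in \cite{IP1,LW}, for \eqref{eq:EM} in \cite{DIP}, and for semilinear systems with several speeds by Zhu \cite{Z}. The a priori bounds of \cite{DIP}, recalled in Theorem~\ref{thm:DIP}, are the only nonlinear result that we use without proof.

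The effect of a space-time resonance on the second Picard iterate was analyzed in \cite{BG1,BG2}. For one-dimensional Klein--Gordon equations with a localized quadratic term, a logarithmic loss along two rays was proved for the full solution by Lindblad--L\"uhrmann--Soffer \cite{LLS}; see also \cite{LLSS}. In Lemma~\ref{lem:log} we use their splitting of the resonant time integral at $s\approx\sqrt t$. To our knowledge, neither statement in \eqref{eq:sharp} was known for \eqref{eq:EM}.

\subsection{Proof ideas}

By stationary phase, the Raman interaction contributes to $\partial_s\widehat V_b(s,\xi)$ a term $s^{-1}e^{is\Psi(\xi)}a(\xi)$, where $\Psi$ has a simple zero at $|\xi|=k_*$. Seen from a point of the cone $|x|=v_*t$, the contributions of the times $s\le\sqrt t$ are in phase. This gives the factor $\frac12\log t$.

The difficulty is to bound everything else by $\eps/t$. The estimates of \cite{DIP} miss this by a small power of $t$. Moreover, the resonance leaves behind a long tail, of size $s^{-1/2}$ in $L^2$ at distance $s$, which interacts with the rest of the solution.

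In the exterior region $|x|\ge c_0t$, angular regularity shows that every source of size $s^{-1-}$ in $L^{6/5}$ is harmless. The resonant term is then evaluated by expanding its rough inputs in radial waves. In the interior region, incoming waves could focus, and we need three further facts. A resonant interaction with the tail never produces an incoming wave. The cubic terms are coherent only on a small set of rays. The remaining quadratic terms are resonant only near the zero set of a polynomial in the group velocity, whose measure we control by the Remez inequality.

\section{Preliminaries}

\subsection{Notation and conventions}\label{sec:conv}

Constants may depend on $h$. We write $\widehat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f\ud x$ and $\Omega=x_1\partial_2-x_2\partial_1$. The function $\varphi$ is a smooth radial cutoff that equals $1$ on the unit ball and vanishes outside its double. We set
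\[
U_{-\sigma}=\overline{U_\sigma},\qquad \Lambda_{-\sigma}=-\Lambda_\sigma,\qquad \PP_{-\sigma}=\PP_\sigma,\qquad d_{\pm e}=d,\qquad d_{\pm b}=1 .
\]
The letters $U,V$ stand for the collection of all four components, on which $\Lambda$ and $\PP$ act diagonally. It suffices to estimate the components $\sigma\in\{e,b\}$.

Derivatives are plentiful, and we use two conventions to avoid counting them. First,
\[
\|f\|_p:=\sum_{j+|\alpha|\le n}\|\Omega^j\partial^\alpha f\|_{L^p},
\]
where $n$ is not displayed. In an inequality, the order $n$ on the right may exceed that on the left by $10^7$. The a priori bounds hold with $n=10^9$, and fewer than fifty inequalities are ever chained. Thus $\|f\|_q\lesssim\|f\|_p$ for $q\ge p$.

Second, multilinear expressions are decomposed dyadically according to the size $M\ge1$ of the largest frequency. Apart from the projections $\PP$, which are always displayed, all symbols are smooth and compatible with rotations, and their derivatives of order $j$ are $O(M^{10(j+1)})$. They therefore satisfy H\"older's inequality in the norms $\|\cdot\|_p$, $1\le p\le\infty$. We integrate by parts fewer than $10^5$ times, so all constants are $O(M^{10^7-1})$. These factors are absorbed by the first convention and are omitted.

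We use non-stationary phase in the following form. Suppose that a phase has gradient at least $\Gamma$ and higher derivatives $O(\Gamma L)$, and that each derivative of the amplitude costs a factor $L\geq1$. Then each integration by parts gains $L/\Gamma$.

\subsection{Resonances}

An interaction consists of two input waves $(\mu,\eta)$, $(\nu,\zeta)$, with $\mu,\nu\in\{\pm e,\pm b\}$, and an output wave $(\sigma,\xi)$, with $\xi=\eta+\zeta$. Its phase is
\[
\Phi=\Lambda_\sigma(\xi)-\Lambda_\mu(\eta)-\Lambda_\nu(\zeta).
\]
The velocity of $(\mu,\eta)$ is $\nabla\Lambda_\mu(\eta)$. Let $k_\circ=\sqrt{3/(1-d)}$. Let $\cR$ be the set of interactions with $\sigma=b$ whose inputs are, in some order and for some $\theta\in\mathbb S^1$,
\[
(b,k_b\theta),\ (e,k_e\theta)\qquad\text{or}\qquad(e,\tfrac12k_\circ\theta),\ (e,\tfrac12k_\circ\theta).
\]
Given $\kappa>0$, we call a wave \emph{marked} if it has type $\pm b$ and the modulus of its frequency is within $2\kappa$ of $\{k_\circ,k_*\}$.

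\begin{lemma}\label{lem:res}
We have $k_b<k_\circ<k_*$, and the following hold.
\begin{itemize}
\item[(i)] Outside any fixed neighborhood of $\cR$, either $|\Phi|\gtrsim\jap{\eta,\zeta}^{-1}$ or the input velocities differ by $\gtrsim\jap{\eta,\zeta}^{-4}$. If they are equal, then $|\Phi|\gtrsim\jap\xi^{-1}$.
\item[(ii)] If $\kappa$ is small and $|\Phi|\le\kappa$, then at most one of the three waves is marked.
\item[(iii)] There is $c_0>0$ with the following property for small $\kappa$. Suppose that $|\Phi|\le\kappa$ and $(\nu,\zeta)$ is marked, or that the interaction is within $\kappa$ of $\cR$. Then the segment from $\nabla\Lambda_\sigma(\xi)$ to $\nabla\Lambda_\mu(\eta)$ has distance at least $2c_0$ from the origin.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that both inputs have velocity $v$. Put $z=|v|^2$, $\omega_b=(1-z)^{-1/2}$ and $\omega_e=(1-z/d)^{-1/2}$. A wave $(\mu,\eta)$ with velocity $v$ has $|\Lambda_\mu(\eta)|=\omega_{|\mu|}$ and $\eta=\Lambda_\mu(\eta)v/d_\mu$. Hence $G:=(\Lambda_\mu+\Lambda_\nu)^2-\Lambda_\sigma^2=\Phi(\Phi-2\Lambda_\sigma)$ is given by
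\[
G=\begin{cases}
-1,&\mu=-\nu,\\
3+(d_\mu-d_\sigma)|\xi|^2,&\mu=\nu,\\
\omega_e^2(1-z/d^2)\pm2\omega_b/\omega_e,&|\mu|\ne|\nu|,\ \sigma=b,\\
\omega_b^2(1-dz)\pm2\omega_e/\omega_b,&|\mu|\ne|\nu|,\ \sigma=e,
\end{cases}
\]
where $\pm$ is the product of the signs of $\mu$ and $\nu$. The second line vanishes only for $|\mu|=e$, $\sigma=b$ and $|\xi|=k_\circ$.

In the last two lines $z<d$. The third tends to $-\infty$ as $z\to d$. With the plus sign, it vanishes exactly when \eqref{eq:v0} holds. That equation has one root, since its left side decreases and its right side increases. With the minus sign it is negative, because $(1-z/d^2)_+^2(1-z)\le(1-z/d)^3$ by the AM--GM inequality.

The fourth line is at least $1$ with the plus sign. With the minus sign it is at most $\sqrt2-2$. This follows from $(1-dz)(1-z/d)\le(1-z)^2$ and $1-dz\le2(1-z)$.

If both inputs have negative type, then $\Phi\ge3$. This proves the last claim of (i). The eigenvalues of $\nabla^2\Lambda_\nu(\zeta)$ have modulus $\gtrsim\jap\zeta^{-3}$. So if the velocities differ by at most $c\jap{\eta,\zeta}^{-4}$, we can make them equal by moving $\zeta$ a distance $O(c\jap{\eta,\zeta}^{-1})$. The first claim follows.

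Next, $k_b^2=v_0^2/(1-v_0^2)<k_\circ^2$. Also $\lambda_b(k_*)>\lambda_e(k_b)+\lambda_e(k_e)\ge2\lambda_e(k_*/2)$, which means $k_*>k_\circ$. For later use, note that
\begin{equation}\label{eq:min}
\Lambda_b(\eta)+\Lambda_e(k_*\theta-\eta)\ge\lambda_b(k_*),\quad\text{with equality only at }\eta=k_b\theta,
\end{equation}
by strict convexity. Take $\eta=0$. Since $\lambda_b-\lambda_e$ is increasing, we get $\lambda_b(k)<1+\lambda_e(k)$ for $k\le k_*$.

(ii), (iii) If one wave is marked and $|\Phi|$ is small, then all frequencies are bounded. Indeed, two large frequencies would have to belong to the same branch and enter $\Phi$ with opposite signs, and then $|\Phi|\ge\lambda_b(k)-k$, where $k$ is the modulus of the marked frequency. By compactness it suffices to treat $\kappa=0$. The claim on $\cR$ is clear.

After changes of sign and order, $\Phi=0$ reads
\[
\xi_0=\xi_1+\xi_2,\qquad\Lambda_{\sigma_0}(\xi_0)=\Lambda_{\sigma_1}(\xi_1)+\Lambda_{\sigma_2}(\xi_2),\qquad\sigma_j\in\{e,b\},
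\]
and the three velocities are positive multiples of the $\xi_j$. Both dispersion relations are strictly subadditive and $\Lambda_e\le\Lambda_b$. So $\sigma_0=b$ and, say, $\sigma_2=e$. If two waves were marked, we would have $\sigma_1=b$, $|\xi_0|=k_*$ and $|\xi_1|=k_\circ\ne k_b$, contradicting \eqref{eq:min}.

If wave $0$ is marked and $0\in[\xi_1,\xi_2]$, then $\max(|\xi_1|,|\xi_2|)\ge|\xi_0|$. This gives $\Lambda_b(\xi_0)\ge1+\Lambda_e(\xi_0)$, which was excluded above. If wave $1$ is marked and $0\in[\xi_0,\xi_2]$, then $|\xi_1|\ge|\xi_0|$, which contradicts $\Lambda_b(\xi_0)>\Lambda_b(\xi_1)$.
\end{proof}

We fix $\kappa$ and $c_0<v_*/2$ sufficiently small. Let $\Pi$ act as zero on the components $\pm e$. On the components $\pm b$ let it be a smooth radial Fourier multiplier, equal to $1$ within distance $\kappa$ of the circles $|\xi|\in\{k_\circ,k_*\}$ and supported within distance $2\kappa$.

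\subsection{Decay estimates}

\begin{lemma}
For $2\le p<\infty$ and $a>1-2/p$,
\begin{align}
\|e^{-it\Lambda}f\|_p&\lesssim\jap t^{-1+2/p}\|f\|_{p'}\lesssim\jap t^{-1+2/p}\|\jap x^af\|_2,\label{eq:Lp}\\
\|e^{-it\Lambda}\PP f\|_{L^\infty}&\lesssim\jap t^{-1}\|f\|_{W^{10,1}},\label{eq:L1}\\
|x|^{1/2}|e^{-it\Lambda}f(x)|&\lesssim\jap t^{-1/2}\|f\|_{6/5}.\label{eq:ang}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{eq:Lp} is standard, and so is \eqref{eq:L1} away from frequency zero. The part of the kernel of $e^{-it\Lambda}\PP$ with $|\xi|\approx2^l\le1$ is $O(\min(2^{2l},|t|^{-1}))$ by scaling and stationary phase. It is $O(2^{2l}\jap{2^{2l}t}^{-2})$ unless $|x|\approx2^l|t|$. Summation in $l$ gives \eqref{eq:L1}.

For \eqref{eq:ang}, expand $f$ in angular Fourier series. On the $\ell$th mode, the propagator at frequencies $\lesssim M$ has the kernel
\[
K_\ell(r,r')=\int_0^\infty e^{-it\lambda_\sigma(k)}J_\ell(rk)J_\ell(r'k)\varphi(k/M)\,k\ud k
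\]
with respect to $r'\ud r'$. Stationary phase in Bessel's integral gives $\sqrt zJ_\ell(z)=\sum_\pm e^{\pm iz}j_\pm(z)$, where $j_\pm$ has supremum and total variation $O(\jap\ell^{10})$. Since $\lambda_\sigma''\gtrsim M^{-3}$, van der Corput's lemma yields $|K_\ell|\lesssim\jap\ell^{20}(rr'\jap t)^{-1/2}$. Now sum in $\ell$ and use $\||x|^{-1/2}f\|_{L^1}\lesssim\|f\|_{L^{6/5}}+\|f\|_{L^2}$.
\end{proof}

\subsection{A priori bounds}

The scalar profiles $\widetilde V_\sigma$ of \cite{DIP} are related to ours by $V_e=-\nabla|\nabla|^{-1}\widetilde V_e$ and $V_b=-\nabla^\perp|\nabla|^{-1}\widetilde V_b$. Their norm \cite[Definition 2.1]{DIP} is
\[
\|\widetilde V\|_Z\approx\sup\ 2^{6l_+}2^{(1-20\delta_0)j-(1/2-19\delta_0)n}\bigl\|A^\sigma_{n,(j)}Q_{jl}\Omega^a\widetilde V_\sigma\bigr\|_{L^2},
\]
with the supremum over $\sigma\in\{e,b\}$, $a\le N_1/2$, $j\ge\max(0,-l)$ and $0\le n\le j+1$. The operator $Q_{jl}$ localizes to $|\xi|\approx2^l$ and then to $|x|\approx2^j$ (to $|x|\lesssim2^j$ for the smallest $j$), and $\sum Q_{jl}=I$. The Fourier multipliers $A^\sigma_{n,(j)}$ form a partition of unity in $n$. For $n\ge1$ they are supported where $\jap\xi|\Phi|\lesssim2^{-n}$ for some interaction with output $(\sigma,\xi)$ and equal input velocities.

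\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.2]{DIP}}]\label{thm:DIP}
Let $X=(\rho,u,E,B)$ and
\[
\mathcal S(t)=\|X(t)\|_{H^{N_0}}+\sup_{a\le N_1}\|\Omega^aX(t)\|_{L^2}+\|\widetilde V(t)\|_Z .
\]
If $\mathcal S(0)$ is small enough, then the solution is global and $\mathcal S(t)+\jap t^{0.999}\|X(t)\|_{W^{10,\infty}}\lesssim\mathcal S(0)$ for $t\geq0$.
\end{theorem}

Under our hypothesis $\mathcal S(0)\lesssim\eps$. Indeed, $\Omega^a\widetilde V(0)$ consists of Riesz transforms of smooth localized functions, so $\|Q_{jl}\Omega^a\widetilde V(0)\|_{L^2}\lesssim\eps2^{-j-6l_+}$.

\begin{lemma}
For all $t\ge0$,
\begin{gather}
\|\jap x^{0.4999}V\|_2+\|\jap x^{0.9999}(1-\Pi)V\|_2\lesssim\eps,\label{eq:weights}\\
\|U\|_p\lesssim\eps\jap t^{-1+2/p}\quad(2\le p\le\tfrac{18}5),\qquad\|U\|_p\lesssim\eps\jap t^{-0.998(1-2/p)}\quad(2\le p\le\infty).\label{eq:decay}
\end{gather}
\end{lemma}

\begin{proof}
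Let $y=Q_{jl}\Omega^a\widetilde V_\sigma$. Summation in $n$ gives $\|y\|_{L^2}\lesssim\eps2^{-6l_+}2^{-(1/2-\delta_0)j}$. By Lemma~\ref{lem:res}(i), only $n\lesssim1$ contribute to $(1-\Pi)y$, so its norm is $\lesssim\eps2^{-6l_+}2^{-(1-20\delta_0)j}$.

The commutator of $\Pi$ with a $1$-Lipschitz function is bounded on $L^2$. Applying this to a truncation of $x$ gives $\|x(1-\Pi)y\|_{L^2}\lesssim2^j\|(1-\Pi)y\|_{L^2}+\|y\|_{L^2}$. Interpolate and sum in $j,l$. This bounds $\Omega^a\widetilde V$ with the weight $\jap x^{1/2-2\delta_0}$, and $(1-\Pi)\Omega^a\widetilde V$ with the weight $\jap x^{1-21\delta_0}$. Riesz transforms are bounded on these weighted spaces.

We also have $\|\Omega^aV\|_{H^{N_0/2}}\lesssim\eps$ for $a\le N_1/4$. Interpolation with this bound gives \eqref{eq:weights} with $n=10^9$. The first part of \eqref{eq:decay} follows from \eqref{eq:Lp}. For $p\le10^4$, the second follows from Theorem~\ref{thm:DIP}, the $L^p$ boundedness of $\PP$, and interpolation with the same bound. For larger $p$ use the Sobolev embedding from $p=10^4$.
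\end{proof}

\section{Normal Form Transformation}

\subsection{Removal of the non-resonant terms}

Write \eqref{eq:U} as $(\partial_t+i\Lambda)U=\PP(\cQ(U,U)+\cN_3+\cN_4)$. Here $\cQ$ is symmetric and bilinear, while $\cN_3$ and $\cN_4$ come from the terms of $h$ of order three and of order at least four. Let
\[
\chi=\varphi\bigl(\jap{\eta,\zeta}\Phi/\kappa_1\bigr),\qquad0<\kappa_1\ll\kappa .
\]
Let $\chi_{\cR}$ be a smooth, symmetric, rotation invariant cutoff, equal to $1$ within distance $\kappa/4$ of $\cR$ and supported within distance $\kappa/2$. We define $\cQ_1$, $\cQ_2$ and $\cB$ by multiplying the symbol of $\cQ$ by
\[
\chi\chi_{\cR},\qquad\chi(1-\chi_{\cR}),\qquad(1-\chi)/(i\Phi),
\]
respectively, and we put $\cQ_r=\cQ_1+\cQ_2$. Then $\Pi\cQ_1=\cQ_1$, and the inputs of $\cQ_1$ are not marked. If $\kappa_1$ is small, the input velocities of $\cQ_2$ are separated, by Lemma~\ref{lem:res}(i).

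The unknown $Y=U-\PP\cB(U,U)$ solves
\begin{equation}\label{eq:Y}
(\partial_t+i\Lambda)Y=\PP\bigl(\cQ_r(Y,Y)+\cC+\cN\bigr),
\end{equation}
where
\begin{align*}
\cC&=2\cQ_r(\PP\cB(U,U),U)-2\cB(\PP\cQ(U,U),U)+\cN_3,\\
\cN&=-\cQ_r(\PP\cB(U,U),\PP\cB(U,U))-2\cB(\PP(\cN_3+\cN_4),U)+\cN_4 .
\end{align*}
H\"older's inequality and \eqref{eq:decay} give
\begin{equation}\label{eq:higher}
\begin{gathered}
\|U-Y\|_2\lesssim\eps^2\jap t^{-0.998},\qquad\|U-Y\|_\infty\lesssim\|U\|_8^2\lesssim\eps^2\jap t^{-1.4},\\
\|\cC\|_1\lesssim\eps^3\jap t^{-1},\qquad\|\cC\|_{6/5}\lesssim\eps^3\jap t^{-4/3},\qquad\|\cC\|_2+\|\cN\|_1\lesssim\eps^3\jap t^{-1.9}.
\end{gathered}
\end{equation}
Moreover, \eqref{eq:L1} shows that $e^{-it\Lambda}Y(0)$ and its first derivatives are $O(\eps/\jap t)$.

\subsection{Decomposition of the profile}

Let $W=e^{is\Lambda}Y(s)$. For a bilinear operator $\cT$, we write $\cT[f,g]=\cT(e^{-is\Lambda}f,e^{-is\Lambda}g)$. For dyadic $S\ge1$ and $s\in[S,2S]$, decompose
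\[
W=f+g+w,\qquad f=\varphi(x/S^{0.999})W,\qquad g=(1-\Pi)(W-f),\qquad w=\Pi(W-f).
\]
The piece $w$ contains the tail left by the resonance. By Lemma~\ref{lem:res}(ii), $\cQ_r[w,w]=0$, so
\begin{equation}\label{eq:split}
\cQ_r(Y,Y)=\cQ_1[f,f]+\cQ_2[f,f]+2\cQ_2[f,w]+2\cQ_r[f,g]+\cQ_r[g,g+2w].
\end{equation}

\begin{lemma}
For $s\in[S,2S]$,
\begin{gather}
\|\jap x^{0.49}f\|_2\lesssim\eps,\qquad\|g\|_2\lesssim\eps S^{-0.998},\qquad\|w\|_2\lesssim\eps S^{-0.49},\label{eq:fgw}\\
\|\cQ_2[f,f]\|_1+\|\cQ_j[g,g+2w]\|_1\lesssim\eps^2S^{-1.4},\qquad\|\cQ_j[f,g]\|_{6/5}\lesssim\eps^2S^{-1.33}\quad(j=1,2),\label{eq:easy}\\
\|\partial_sf\|_2\lesssim\eps^2S^{-0.99},\qquad\|(1-\Pi)\partial_sW\|_2+\|\partial_sg\|_2\lesssim\eps^2S^{-1.4}.\label{eq:dt}
\end{gather}
Furthermore, for $0\le s\le s'$,
\begin{equation}\label{eq:cauchy}
\|\jap x^{3/4}(1-\Pi)(V(s)-V(s'))\|_2\lesssim\eps^{9/8}\jap s^{-1/20}.
\end{equation}
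\end{lemma}

\begin{proof}
The commutator of $\Pi$ with $\varphi(x/S^{0.999})$ is $O(S^{-0.999})$. So \eqref{eq:fgw} follows from \eqref{eq:weights} and the first bound in \eqref{eq:higher}.

In the Fourier transform of $\cQ_2[f,f]$, integrate by parts in $\eta$ with $\xi$ fixed. We have $\Gamma\approx S$ and $L=S^{0.999}$. Thus this transform and its derivatives of order at most three are $O(\eps^2S^{-10})$, which bounds the $L^1$ norm. The rest of \eqref{eq:easy} follows from H\"older's inequality, since $\|e^{-is\Lambda}f\|_3\lesssim\eps S^{-1/3}$.

Equation \eqref{eq:Y} gives $\|\partial_sW\|_2\lesssim\eps^2S^{-0.99}$. Next, $(1-\Pi)\cQ_1=0$ and
\[
\cQ_2[W,W]=\cQ_2[f,f]+2\cQ_2[W,g+w]-\cQ_2[g,g+2w].
\]
The middle term has norm $\lesssim\|Y\|_\infty\|g+w\|_2\lesssim\eps^2S^{-1.4}$ in $L^2$. With the commutator bound, this proves \eqref{eq:dt}.

It follows that $\|(1-\Pi)(V(s)-V(s'))\|_2\lesssim\eps^2\jap s^{-0.4}$. Interpolating with \eqref{eq:weights}, with exponents $\frac18$ and $\frac78$, gives \eqref{eq:cauchy}.
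\end{proof}

From now on, $m(D)$ denotes one of the multipliers $1$, $\Lambda^{-1}$, $\partial_j\Lambda^{-1}$, and $t$ is large. By the \emph{contribution} of a source $F$ we mean
\[
\int_0^t\bigl(m(D)e^{-i(t-s)\Lambda}\PP F(s)\bigr)(x)\ud s .
\]
By \eqref{eq:L1}, any bounded range of times $s$ contributes $O(\eps^2/t)$.

\section{Exterior Region}

\subsection{The logarithmic integral}

Let $\Sigma(\xi)=\min_\eta(\Lambda_b(\eta)+\Lambda_e(\xi-\eta))$ and $\Psi=\Lambda_b-\Sigma$. The function $\Sigma$ is smooth and radial, and its Hessian $((\nabla^2\Lambda_b)^{-1}+(\nabla^2\Lambda_e)^{-1})^{-1}$ is positive definite. We also view $\Sigma$ and $\Psi$ as functions of $|\xi|$. Then $\Psi(k_*)=0$ and $\Psi'(k_*)=v_*-v_0>0$.

\begin{lemma}\label{lem:log}
Let $L\ge2$. Suppose that $a$ is supported in $||\xi|-k_*|\le\kappa$ and that $|\partial^\alpha a|\lesssim L^{|\alpha|}$ for $|\alpha|\le8$. Then, with $\theta=x/|x|$,
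\[
\frac1{2\pi}\int_{L^{20}\le s\le t}\int e^{i(x\cdot\xi-t\Lambda_b(\xi)+s\Psi(\xi))}a(\xi)\ud\xi\,\frac{\mathrm ds}s
=-i\lambda_b(k_*)^2a(k_*\theta)\cW(t,x)+O\Bigl(\frac{\log L}t\Bigr).
\]
\end{lemma}

\begin{proof}
If $t\le L^{20}$, the integral vanishes and $|\cW|\lesssim t^{-1}\log L$. Let $t>L^{20}$, and put $\tau=s/t$ and $D=||x|/t-v_*|$. The Hessian of the phase is $-t((1-\tau)\nabla^2\Lambda_b+\tau\nabla^2\Sigma)$. So stationary phase applies to the inner integral, with a leading term $O(t^{-1})$ and an error $O(L^8t^{-2})=O(t^{-3/2})$.

The range $\tau\ge\kappa/L$ therefore contributes $O(t^{-1}\log L)$. Let $\tau\le\kappa/L$. If $D\gg\kappa$, there is no critical point near the support of $a$ and $\cW=O(1/t)$, so we are done. Otherwise the critical point is $k(\tau)\theta$, where $(1-\tau)\lambda_b'(k)+\tau\Sigma'(k)=|x|/t$. The leading term, including the factor $1/2\pi$, is $t^{-1}e^{it\psi(\tau)}\beta(\tau)$. Here $|\beta|\lesssim1$, $|\beta'|\lesssim L$, and
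\[
t\psi(0)=-\sqrt{t^2-|x|^2},\qquad\beta(0)=-i\lambda_b(k(0))^2a(k(0)\theta).
\]
Moreover,
\[
\psi'(\tau)=\Psi(k(\tau)),\qquad|\psi'(0)|\approx|k(0)-k_*|\approx D,\qquad\psi''=\frac{(\Psi')^2}{(1-\tau)\lambda_b''+\tau\Sigma''}\approx1 .
\]

Let $\tau_0=(tD+\sqrt t)^{-1}$. Consider $\int e^{it\psi}\beta\ud\tau/\tau$ over a dyadic interval $\tau\approx\tau_1\ge\tau_0$. By van der Corput's lemma it is $O((\sqrt t\,\tau_1)^{-1})$, and it is $O((tD\tau_1)^{-1})$ unless $\tau_1\approx D$. Hence the sum over these intervals is $O(1)$.

For $\tau\le\tau_0$ we have $e^{it\psi(\tau)}\beta(\tau)=e^{it\psi(0)}\beta(0)+O(\tau/\tau_0+L\tau)$. So the whole $\tau$-integral equals
\[
e^{it\psi(0)}\beta(0)\log(t\tau_0)+O(\log L)=t\beta(0)\cW+O(\log L).
\]
Replacing $k(0)$ by $k_*$ in $\beta(0)$ costs $\min(1,LD)\log(1/D)\lesssim\log L$.
\end{proof}

\subsection{Asymptotics for $|x|\ge c_0t$}

\begin{proposition}\label{prop:ext}
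The limits $F_e,F_b$ exist as stated in Theorem~\ref{thm:main}. For $|x|\ge c_0t$,
\begin{equation}\label{eq:ext}
m(D)U_e=O(\eps/t),\qquad m(D)U_b=-i\,m(k_*\theta)A(\theta)\cW\,\theta^\perp+O(\eps/t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to $\cQ_1$.} By \eqref{eq:weights}, $\|(1-\Pi)V\|_{6/5}\lesssim\eps$. So \eqref{eq:ang} gives $m(D)(1-\Pi)U=O(\eps/t)$. By \eqref{eq:higher}, it remains to study $m(D)\Pi Y$. Estimate \eqref{eq:ang} also shows that
\begin{equation}\label{eq:harmless}
\text{a source with }\|F(s)\|_{6/5}\lesssim\eps^2\jap s^{-1.05}\text{ contributes }O(\eps^2/t).
\end{equation}
This applies to $\cC$, $\cN$ and $\cQ_1(Y,Y)-\cQ_1(U,U)$. By Lemma~\ref{lem:res}(ii) we have $\Pi\cQ_2[f,w]=0$, so by \eqref{eq:easy} it applies to $\Pi\cQ_2(Y,Y)$ as well. Only $\cQ_1(U,U)$ is left.

\emph{Step 2: Expansion of the inputs.} Write $\widehat V_b(s,\eta)=\phi_b(s,\eta)\eta^\perp/|\eta|$ and $\widehat V_e(s,\eta)=\phi_e(s,\eta)\eta/|\eta|$. By \eqref{eq:recover} and \eqref{eq:U}, the Fourier transform of $e^{is\Lambda_b}\PP_b\cQ_1(U,U)$ is
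\begin{equation}\label{eq:source}
\sum_{\mu\in\{b,e\}}\frac1{2\pi}\int e^{is\Phi}\chi\chi_{\cR}\,\mathfrak m_\mu\,\phi_\mu(s,\eta)\phi_e(s,\zeta)\ud\eta,\qquad\zeta=\xi-\eta,
\end{equation}
where
\[
\mathfrak m_b=-\frac{i|\zeta|}{4\Lambda_e(\zeta)\Lambda_b(\eta)}\PP_b(\xi)\frac{\eta^\perp}{|\eta|},\qquad
\mathfrak m_e=-\frac{i|\zeta|}{4\Lambda_e(\zeta)}\PP_b(\xi)\frac\eta{|\eta|}.
\]
Note that $\mathfrak m_e=0$ when $\eta$ is parallel to $\xi$.

Cut off each input smoothly to a thin annulus around its resonant circle, on which $\Pi=0$. Take its Fourier expansion in polar coordinates:
\[
\phi_\mu(s,\eta)=\sum_{\ell\in\mathbb Z}\int_\R c_\mu(s,r,\ell)\,e_{r,\ell}(\eta)\ud r,\qquad e_{r,\ell}(\eta)=e^{ir|\eta|+i\ell\arg\eta}.
\]
Local Sobolev norms are preserved by this change of variables. So \eqref{eq:weights}, \eqref{eq:cauchy} and the Cauchy--Schwarz inequality yield limits $c_\mu^\infty$ with
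\begin{equation}\label{eq:wiener}
\|c_\mu(s)\|_*\lesssim\eps,\qquad\|c_\mu(s)-c_\mu^\infty\|_*\lesssim\eps^{9/8}\jap s^{-1/20},\qquad
\|c\|_*:=\sum_\ell\int\jap r^{1/8}\jap\ell^{100}|c|\ud r .
\end{equation}
This proves the assertions about $F_e$ and $F_b$.

Let $V'$ be the part of the input with $|r|>s^{3/4}$, cut off to the annulus again. By \eqref{eq:weights}, $\|V'\|_2\lesssim\eps s^{-0.74}$. Removing it changes the source by $2\cQ_1[V,V']-\cQ_1[V',V']$. This is covered by \eqref{eq:harmless}, since $\|U\|_3\lesssim\eps s^{-1/3}$. So we may restrict both expansions to $|r|\le s^{3/4}$. We may also assume $s\ge K$ for a large constant $K$.

\emph{Step 3: One pair of radial waves.} Insert $e_{r_1,\ell_1}(\eta)$ and $e_{r_2,\ell_2}(\zeta)$ in one of the integrals \eqref{eq:source}. Put $z=(r_1,r_2)/s=O(s^{-1/4})$. The phase is $s(\Phi+z_1|\eta|+z_2|\zeta|)$. It is uniformly concave in $\eta$ on a small ball containing the support, and it has a unique critical point there. By reflection symmetry, this point is parallel to $\xi$. Stationary phase with parameters \cite[Section 7.7]{H} turns the integral into
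\begin{equation}\label{eq:sp}
s^{-1}e^{is\Psi_\mu(\xi,z)}\bigl(a_\mu(\xi)+s^{-1/4}\widetilde a_\mu(\xi,z,s)\bigr).
\end{equation}
Here $a_\mu$ is the leading amplitude at $z=0$. Both amplitudes are bounded in $C^8_\xi$ by $\jap{\ell_1}^{50}\jap{\ell_2}^{50}$. We omit this factor for the rest of this step.

The Hessian of $t\Lambda_b-s\Psi_\mu(\cdot,z)$ is at least $ct$, since $\Lambda_b-\Psi_\mu(\cdot,0)$ is $\Sigma$ or $2\Lambda_e(\cdot/2)$. So \eqref{eq:sp} contributes $O(1/(ts))$ per unit time. There are three consequences. By \eqref{eq:wiener}, we may replace $c_\mu(s)$ by $c_\mu^\infty$. We may drop $\widetilde a_\mu$. Finally, with $L=K+|r_1|+|r_2|+|\ell_1|+|\ell_2|$, the times $s\le L^{20}$ contribute $O(t^{-1}\log L)$.

Since $a_e=0$, only $\mu=b$ remains. Let $\eta(\xi),\zeta(\xi)$ be the critical point at $z=0$. For $s\ge L^{20}$,
\[
s\Psi_b(\xi,z)=s\Psi(\xi)+r_1|\eta(\xi)|+r_2|\zeta(\xi)|+O(s^{-1/2})\quad\text{in }C^8_\xi .
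\]
The error can be absorbed in $\widetilde a_b$. We are left with the integral of Lemma~\ref{lem:log} for the amplitude
\[
a(\xi)=m(\xi)a_b(\xi)e^{ir_1|\eta(\xi)|+ir_2|\zeta(\xi)|}.
\]
At $\xi=k_*\theta$ both cutoffs equal $1$, and $\nabla^2_\eta\Phi$ is negative definite with determinant $H_d$. Therefore
\[
a(k_*\theta)=-\frac{m(k_*\theta)\,k_e}{4\lambda_b(k_b)\lambda_e(k_e)\sqrt{H_d}}\,e_{r_1,\ell_1}(k_b\theta)\,e_{r_2,\ell_2}(k_e\theta)\,\theta^\perp .
\]
The pair thus contributes
\[
iC_d\,m(k_*\theta)\,e_{r_1,\ell_1}(k_b\theta)\,e_{r_2,\ell_2}(k_e\theta)\,\cW\,\theta^\perp+O(t^{-1}\log L).
\]

\emph{Step 4: Summation.} Sum and integrate against $c_b^\infty c_e^\infty$. By \eqref{eq:wiener}, the errors add up to $O(\eps^2/t)$. The main terms add up to $iC_d\,m(k_*\theta)F_b(\theta)F_e(\theta)\cW\,\theta^\perp$, which is the term in \eqref{eq:ext}.
\end{proof}

\section{Interior Region}

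Throughout this section $|x|\le c_0t$. Two sources in \eqref{eq:Y} are borderline for \eqref{eq:L1}, namely $\cC$ and $\cQ_r[f,g]$. We treat them first. For times $s$ close to $t$ we use the following consequence of \eqref{eq:Lp}:
\begin{equation}\label{eq:short}
\|e^{-i(t-s)\Lambda}\PP F\|_\infty\lesssim\jap{t-s}^{-2/3}\|F\|_{6/5}.
\end{equation}

\subsection{The cubic terms}

\begin{lemma}\label{lem:cubic}
The contribution of $\cC$ is $O(\eps^3/t)$.
\end{lemma}

\begin{proof}
The times $s\ge t/2$ are handled by \eqref{eq:short} and \eqref{eq:higher}. For $1\le s\le t/2$, put $\delta=(1/s+s/t)^{1/10}$. It suffices to show that
\begin{equation}\label{eq:cubicgain}
\bigl|m(D)e^{-i(t-s)\Lambda}\PP\cC(s)\bigr|(x)\lesssim\eps^3(ts)^{-1}\delta^{1/1000}.
\end{equation}
Without the last factor, this follows from \eqref{eq:L1} and the $L^3\times L^3\times L^3$ estimate. So we may assume that $\delta\ll M^{-100}$.

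Each term of $\cC$ has the form $\cT(\PP\cT'(U_{\mu_1},U_{\mu_2}),U_{\mu_3})$, possibly without $\PP$, where $\cT,\cT'$ have smooth symbols. Denote the input frequencies by $\eta_j$, and their sum by $\xi$. Replace each profile $V_{\mu_j}$ by $y_j=\varphi(\delta^{1/100}x)V_{\mu_j}$. By \eqref{eq:weights}, $\|V_{\mu_j}-y_j\|_{3/2}\lesssim\eps\delta^{1/1000}$, so the error is acceptable.

Three inputs with a common velocity $v$ have total frequency $q(|v|)v/|v|$, where
\[
q(r)=\frac{n_er}{d\sqrt{1-r^2/d}}+\frac{n_br}{\sqrt{1-r^2}},\qquad q'=\frac{n_e}d\omega_e^3+n_b\omega_b^3 .
\]
Here $n_e,n_b$ are integers with odd sum, and $\omega_e,\omega_b$ are as in the proof of Lemma~\ref{lem:res}. If $n_en_b\ge0$, then $|q'|\ge1$. Otherwise note that $(\omega_e/\omega_b)^3$ has derivative $\gtrsim1$ with respect to $r^2$. In either case $|q'(r)|\gtrsim(r-r_1)^2$ for some $r_1$.

Define $\xi_0$ by $\nabla\Lambda_\sigma(\xi_0)=x/t$. For a large constant $K$ times $M^3$, which we again call $K$, let
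\[
\cE=\Bigl\{\eta_3:\ \bigl||\eta_3|-|\xi_0|\bigr|\le K\delta\ \text{ or }\ \bigl||q(|\nabla\Lambda_{\mu_3}(\eta_3)|)|-|\xi_0|\bigr|\le K\delta\Bigr\}.
\]
This set lies in boundedly many annuli of width $O(\delta^{1/3})$. Let $\chi_{\cE}$ be a radial cutoff adapted to them and equal to $1$ on $\cE$. Since $\|\widehat y_3\|_{C^1}\lesssim\eps\delta^{-1/50}$, interpolation between $L^2$ and $H^1$ gives
\[
\|\chi_{\cE}\widehat y_3\|_{H^{2/5}}\lesssim\eps\delta^{1/30-1/50}.
\]
By \eqref{eq:Lp} with $p=3$, the part with $\chi_{\cE}(\eta_3)$ satisfies \eqref{eq:cubicgain}. We split the remaining part using $\varphi((\xi-\xi_0)/\delta)$.

\emph{The part $|\xi-\xi_0|\le2\delta$.} Since $\eta_3\notin\cE$, we have $|\eta_1+\eta_2|\ge\delta$, so each derivative of the inner projection costs at most $\delta^{-1}$. For the same reason, the three input velocities are not all within $\delta$ of each other. Integrate by parts with $\xi$ fixed, with $\Gamma\gtrsim s^{0.9}$ and $L=s^{0.1}$. This part of $\cC$ is then $O(\eps^3s^{-10})$ in $L^1$, and \eqref{eq:L1} applies.

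\emph{The part $|\xi-\xi_0|\ge\delta$.} The Fourier transform of the source is $O(\eps^3/s)$. So the frequencies $|\xi|\lesssim t^{-0.6}$ give $O(\eps^3t^{-1.2}s^{-1})$. On the rest, integrate by parts in $\eta_3$ with $\eta_1,\eta_2$ fixed. The gradient of the phase is
\[
x-(t-s)\nabla\Lambda_\sigma(\xi)-s\nabla\Lambda_{\mu_3}(\eta_3)=t\bigl(\nabla\Lambda_\sigma(\xi_0)-\nabla\Lambda_\sigma(\xi)\bigr)+O(t\delta^{10}).
\]
Thus $\Gamma\gtrsim t^{0.9}$ and $L=t^{0.6}$, and the result is $O(\eps^3t^{-10})$.
\end{proof}

\subsection{The borderline quadratic terms}

\begin{lemma}\label{lem:quad}
The contribution of $\cQ_r[f,g]$ is $O(\eps^2/t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:short} and \eqref{eq:easy}, the times $s\ge t-t^{0.9}$ contribute $O(\eps^2t^{0.3-1.33})$. We show that each interval $I=[S,2S]\cap[1,t-t^{0.9}]$ contributes $O(\eps^2t^{-1}S^{-0.002})$. Note that
\begin{equation}\label{eq:I}
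\sup_I\frac1{t-s}\lesssim\frac{S^{0.1}}t,\qquad\int_I\frac{\mathrm ds}{t-s}\lesssim\frac{S\log(2S)}t .
\end{equation}
We must estimate integrals $\int_IJ_s(1;f,g)\ud s$, where
\[
J_s(\psi;f,g)=\iint e^{i(x\cdot\xi-t\Lambda_\sigma(\xi)+s\Phi)}\psi(S^{1/5}\Phi)\,\PP_\sigma(\xi)\,a(\eta,\zeta)\widehat f_\mu(\eta)\widehat g_\nu(\zeta)\ud\eta\ud\zeta
\]
and $a$ is a smooth symbol.

Suppose that $\widehat\psi$ is bounded and rapidly decreasing. As in \cite{DIP}, Fourier inversion writes $\psi(S^{1/5}\Phi)$ as an average of factors $e^{i\tau\Phi}$, concentrated on $|\tau|\lesssim S^{1/5}$. Such a factor only shifts $s$ in the phase. Since $t-s\ge t^{0.9}$, \eqref{eq:L1} gives
\begin{equation}\label{eq:J}
|J_s(\psi;f,g)|\lesssim(t-s)^{-1}\|f\|_{L^2}\|g\|_{L^2}
\end{equation}
for arbitrary $f,g$. This applies to $\psi=\varphi$ and to $\psi(z)=(1-\varphi(z))/z$.

In $\int_IJ_s(1-\varphi;f,g)\ud s$ we integrate by parts in $s$. By \eqref{eq:fgw}, \eqref{eq:dt}, \eqref{eq:I} and \eqref{eq:J}, the result is
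\[
\lesssim\eps^2t^{-1}S^{1/5}\bigl(S^{0.1-0.998}+S^{1-1.4}\log(2S)\bigr)\lesssim\eps^2t^{-1}S^{-0.1}.
\]

In $J_s(\varphi;f,g)$ we may replace $f$ by $y=\varphi(\cdot/\sqrt S)f$, because $\|f-y\|_2\lesssim\eps S^{-0.24}$. We next express the smallness of $\Phi$ in terms of velocities. For $v,v'\in\R^2$, let
\begin{gather*}
\gamma=1-\frac{|v|^2}{d_\mu},\qquad\gamma'=1-\frac{|v'|^2}{d_\sigma},\qquad
\alpha=1-\frac{d_\nu|v|^2}{d_\mu^2},\qquad\alpha'=1-\frac{d_\nu|v'|^2}{d_\sigma^2},\qquad\alpha''=1-\frac{d_\nu\,v\cdot v'}{d_\mu d_\sigma},\\
P(v,v')=(\alpha\gamma'+\alpha'\gamma-\gamma\gamma')^2-4(\alpha'')^2\gamma\gamma' .
\end{gather*}
The polynomial $P$ has degree at most four in each of $v$ and $v'$, and $P(0,0)=-3$. If $v=\nabla\Lambda_\mu(\eta)$ and $v'=\nabla\Lambda_\sigma(\xi)$, then $\gamma=\Lambda_\mu^{-2}$, $\gamma'=\Lambda_\sigma^{-2}$, and
\[
\Phi\cdot(\Lambda_\sigma-\Lambda_\mu+\Lambda_\nu)=\frac\alpha\gamma+\frac{\alpha'}{\gamma'}-1-2\alpha''\Lambda_\mu\Lambda_\sigma .
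\]
Multiplying by $(\gamma\gamma')^2$ and by the same expression with the last sign reversed, we obtain
\begin{equation}\label{eq:P}
\bigl|P(\nabla\Lambda_\mu(\eta),\nabla\Lambda_\sigma(\xi))\bigr|\lesssim|\Phi| .
\end{equation}

Fix $s\in I$. Put $v'(v)=(x-sv)/(t-s)$ and $P_s(v)=P(v,v'(v))$. This polynomial has degree at most eight. Since $v'(x/t)=x/t$ and $c_0$ is small, $|P_s(x/t)|\ge1$. The Remez inequality of Brudnyi--Ganzburg \cite{BrG} states that a polynomial $P_*$ of degree at most eight on the unit disc $\mathbb D$ satisfies $\sup_{\mathbb D}|P_*|\lesssim|\mathcal G|^{-8}\sup_{\mathcal G}|P_*|$ for every measurable $\mathcal G\subset\mathbb D$. Hence, at frequencies $\lesssim M$, the cutoff
\[
\chi_s(\eta)=\varphi\bigl(K^{-1}S^{1/5}P_s(\nabla\Lambda_\mu(\eta))\bigr)
\]
is supported in a set of measure $O(S^{-1/40})$. Here $K$ is large compared to the constant in \eqref{eq:P}. By the inequalities of H\"older and Hausdorff--Young and by \eqref{eq:fgw},
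\[
\|\chi_s\widehat y\|_{L^2}\lesssim S^{-1/200}\|\widehat y\|_{L^{10/3}}\lesssim\eps S^{-1/200}.
\]
By \eqref{eq:J} and \eqref{eq:I}, the part with $\chi_s$ contributes $O(\eps^2t^{-1}S^{-0.003}\log(2S))$.

Consider the part with $1-\chi_s$. The frequencies $|\xi|\lesssim t^{-0.6}$ contribute $O(\eps^2t^{-1.2}S^{0.002})$ by the Cauchy--Schwarz inequality. On the rest, integrate by parts in $\eta$ with $\zeta$ fixed. With $v=\nabla\Lambda_\mu(\eta)$, the gradient of the phase is $(t-s)(v'(v)-\nabla\Lambda_\sigma(\xi))$. On the support we have $|P_s(v)|\ge KS^{-1/5}$ and $|\Phi|\le2S^{-1/5}$. Since $P$ is Lipschitz on bounded sets, \eqref{eq:P} forces $|v'(v)-\nabla\Lambda_\sigma(\xi)|\gtrsim S^{-1/5}$. So $\Gamma\gtrsim t^{0.7}$.

The coefficients of $P_s$ are $O(t^{0.4})$, so a derivative of $\chi_s$ costs at most $t^{0.6}$. The same holds for all other factors of the amplitude. This part is therefore $O(\eps^2t^{-10})$.
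\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that $m(D)U=O(\eps/t)$ for $|x|\le c_0t$. By \eqref{eq:higher}, it suffices to estimate the contributions of the sources in \eqref{eq:Y}, with $\cQ_r(Y,Y)$ expanded as in \eqref{eq:split}.

The terms $\cN$, $\cQ_2[f,f]$ and $\cQ_r[g,g+2w]$ are $O(\eps^2\jap s^{-1.4})$ in $L^1$. They contribute $O(\eps^2/t)$ by \eqref{eq:L1}. The terms $\cC$ and $\cQ_r[f,g]$ are covered by Lemmas~\ref{lem:cubic} and~\ref{lem:quad}.

For $\cQ_1[f,f]$ and $\cQ_2[f,w]$, integrate by parts in the frequency $\eta$ of the first input, with $\zeta$ fixed. By Lemma~\ref{lem:res}(iii), $\xi$ stays away from zero and
\[
\bigl|x-(t-s)\nabla\Lambda_\sigma(\xi)-s\nabla\Lambda_\mu(\eta)\bigr|\ge c_0t .
\]
Each derivative of the amplitude costs at most $t^{0.999}$. So these two terms contribute $O(\eps^2t^{-10})$.

Since $\cW=0$ for $|x|\le c_0t$, formula \eqref{eq:ext} now holds for all $x$. For bounded $t$ it follows from \eqref{eq:decay}. Inserting it in \eqref{eq:recover} and in
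\[
\rho=\Im\dv\Lambda_e^{-1}U_e,\qquad B=\Re\curl\Lambda_b^{-1}U_b
\]
gives \eqref{eq:asymp}. The first statement in \eqref{eq:sharp} follows because $|A|\lesssim\eps^2$.

Finally, $t|\cW|\le\frac12\log t$ everywhere, and $t|\cW|=\frac12\log t+O(1)$ for $||x|-v_*t|\le\sqrt t$. Along each ray, the phase of $\cW$ takes every value modulo $2\pi$ in this range when $t$ is large. Hence
\[
t\|E(t)\|_{L^\infty}=\tfrac12\max|A|\,\log t+O(\eps).
\]
This gives the limit in \eqref{eq:sharp}. It also shows that the linear rate fails if $A\not\equiv0$. If $A\equiv0$, the linear rate holds by \eqref{eq:asymp}. \qed

\begin{thebibliography}{99}
\bibitem{BG1} F. Bernicot and P. Germain, \emph{Bilinear dispersive estimates via space-time resonances I: the one-dimensional case}, Anal. PDE 6 (2013).
\bibitem{BG2} F. Bernicot and P. Germain, \emph{Bilinear dispersive estimates via space-time resonances, dimensions two and three}, Arch. Ration. Mech. Anal. 214 (2014).
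\bibitem{BrG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
\bibitem{D} Y. Deng, \emph{Multispeed Klein--Gordon systems in dimension three}, Int. Math. Res. Not. (2018).
\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, \emph{The Euler--Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1605.05340.
\bibitem{G} P. Germain, \emph{Global existence for coupled Klein--Gordon equations with different speeds}, Ann. Inst. Fourier 61 (2011).
\bibitem{GM} P. Germain and N. Masmoudi, \emph{Global existence for the Euler--Maxwell system}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009).
\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, \emph{Global solutions of the Euler--Maxwell two-fluid system in 3D}, Ann. of Math. 183 (2016).
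\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.
\bibitem{IP1} A. D. Ionescu and B. Pausader, \emph{The Euler--Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. (2013).
\bibitem{IP2} A. D. Ionescu and B. Pausader, \emph{Global solutions of quasilinear systems of Klein--Gordon equations in 3D}, J. Eur. Math. Soc. 16 (2014).
\bibitem{LW} D. Li and Y. Wu, \emph{The Cauchy problem for the two dimensional Euler--Poisson system}, J. Eur. Math. Soc. 16 (2014).
\bibitem{LLSS} H. Lindblad, J. L\"uhrmann, W. Schlag and A. Soffer, \emph{On modified scattering for 1D quadratic Klein--Gordon equations with non-generic potentials}, Int. Math. Res. Not. (2023).
\bibitem{LLS} H. Lindblad, J. L\"uhrmann and A. Soffer, \emph{Asymptotics for 1D Klein--Gordon equations with variable coefficient quadratic nonlinearities}, Arch. Ration. Mech. Anal. 241 (2021).
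\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Klein--Gordon equations with quadratic nonlinearity in two space dimensions}, Math. Z. 222 (1996).
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Z} X. Zhu, \emph{Global solutions of multispeed semilinear Klein--Gordon systems in space dimension two}, arXiv:2312.09596.
\end{thebibliography}

\end{document}
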